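\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{An elementary proof of global existence under the sharp mass condition for a two species Keller--Segel system in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Espejo, Vilches and Conca proved that the two species parabolic-elliptic Keller--Segel system in $\R^2$ has a global weak solution whenever the masses lie below an explicit threshold curve. We give a short, self-contained proof that uses no Hardy--Littlewood--Sobolev inequality. The inequality $\log r\le r$ bounds the interaction of two species by the smaller of their entropies per unit mass, and ordering the two entropies produces exactly the threshold curve.
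\end{abstract}

\section{Introduction}

Many microorganisms gather by following a chemical that they themselves release. In the model of Keller and Segel \cite{KS} this attraction competes with diffusion, and Childress and Percus \cite{CP} predicted that in two dimensions the total mass decides the outcome. For one species in the plane, with unit diffusivity and sensitivity $\chi$, the critical mass is $8\pi/\chi$; see Blanchet, Dolbeault and Perthame \cite{BDP}.

With two species, the critical number should become a curve in the plane of masses. This problem goes back to Wolansky \cite{W}, who worked in bounded domains. In the whole plane the system is
\begin{equation}\label{s}
\left.\begin{aligned}
&\partial_tu_1=\mu\Delta u_1-\chi_1\nabla\cdot(u_1\nabla v),\qquad
\partial_tu_2=\Delta u_2-\chi_2\nabla\cdot(u_2\nabla v),\\
&v(x,t)=-\frac1{2\pi}\int_{\R^2}\log|x-y|\,(u_1+u_2)(y,t)\,dy,\qquad u_i(\cdot,0)=u_{i0}\ge0,
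\end{aligned}\right\}
\end{equation}
where $\mu,\chi_1,\chi_2>0$. The relevant conditions on the masses $\theta_i=\int u_{i0}$ are
\begin{equation}\label{region}
\theta_1<\frac{8\pi\mu}{\chi_1},\qquad \theta_2<\frac{8\pi}{\chi_2},\qquad
(\theta_1+\theta_2)^2<8\pi\Big(\frac{\mu\theta_1}{\chi_1}+\frac{\theta_2}{\chi_2}\Big).
\end{equation}
Conca, Espejo and Vilches \cite{CEV} showed that blow-up can occur if any one of these inequalities is reversed. Espejo, Vilches and Conca \cite[Theorem 6]{EVC} then obtained global weak solutions in the whole region \eqref{region}, without symmetry assumptions.

The proof in \cite{EVC} applies the sharp logarithmic Hardy--Littlewood--Sobolev (HLS) inequality for systems of Shafrir and Wolansky \cite{SW}, with auxiliary parameters. It continues with $L^p$ and $H^1$ estimates and the Aubin--Lions lemma. The later existence theorems for many species of He and Tadmor \cite{HT} and of Karmakar and Wolansky \cite{KW} rest on the same inequality, and the second also uses optimal transport. For a single species, Fournier and Tardy \cite{FT} avoid the HLS inequality by a two-particle moment computation, which yields measure solutions.

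Our aim is to prove the theorem of \cite{EVC}, restated as Theorem \ref{global} below, by elementary means. There are two simplifications. First, the entropy bound follows in a few lines from $\log r\le r$ and a comparison of the two entropies. Second, one space-time $L^2$ bound suffices to pass to the limit, and the densities need only converge weakly.

Several ingredients are borrowed. The free energy strategy is that of \cite{BDP,EVC}. Lemma \ref{pot} is a classical argument, dual to the exponential estimate of Brezis and Merle \cite{BM}. The closest precedent for our proof of Theorem \ref{upper} is the work of Shafrir and Wolansky \cite{SW2}, who reduce the inequality for systems to an inequality for two functions by linear programming; here an ordering takes the place of that step. The truncation in Step 2 goes back to J\"ager and Luckhaus \cite{JL}. The regularization and the weak Arzel\`a--Ascoli argument are as in \cite{FT}, and the duality argument in Step 4 is standard for gradient flows \cite{AGS}. No result of these papers is used in the proof.

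\section{Preliminaries}

Integrals without a domain are over $\R^2$. We put $\mu_1=\mu$, $\mu_2=1$, $c_i=\mu_i/\chi_i$, $w=u_1+u_2$ and $Q_T=\R^2\times(0,T)$. For $0\le\e\le1$ let
\[
K_\e(x)=-\frac1{4\pi}\log(|x|^2+\e^2),\qquad\text{so that}\qquad \nabla K_\e(x)=-\frac{x}{2\pi(|x|^2+\e^2)}.
\]
For $\e>0$, the field $\nabla K_\e$ is bounded together with all its derivatives, and $-\Delta K_\e=\e^2/\big(\pi(|x|^2+\e^2)^2\big)$ is a probability density. Moreover
\begin{equation}\label{K}
-\frac{|x|^2}{4\pi}\le K_\e(x)\le\frac1{2\pi}\log^+\frac1{|x|},\qquad
\|\nabla K_\e-\nabla K_0\|_1=\int_0^\infty\frac{\e^2\,dr}{r^2+\e^2}=\frac{\pi\e}2 .
\end{equation}
System \eqref{s} is the case $\e=0$ of
\begin{equation}\label{se}
\partial_tu_i=\nabla\cdot J_i,\qquad J_i=\mu_i\nabla u_i-\chi_iu_i\nabla v,\qquad v=K_\e*w .
\end{equation}

We recall two computations, which will be justified for $\e>0$ in Step 1 below. Define the free energy and its dissipation by
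\[
E_\e=\sum_ic_i\int u_i\log u_i-\frac12\iint K_\e(x-y)w(x)w(y)\,dx\,dy,\qquad
D=\sum_i\frac1{\chi_i}\int\frac{|J_i|^2}{u_i}.
\]
With $\xi_i=\mu_i\log u_i-\chi_iv$ we have $J_i=u_i\nabla\xi_i$. Since $K_\e$ is even and the masses are conserved,
\begin{equation}\label{energy}
\frac{dE_\e}{dt}=\sum_i\frac1{\chi_i}\int\xi_i\,\nabla\cdot J_i=-D .
\end{equation}
Integrating by parts and symmetrizing in $x$ and $y$, we also get
\begin{equation}\label{moment}
\frac d{dt}\sum_i\frac1{\chi_i}\int|x|^2u_i
=4\sum_ic_i\theta_i+\iint(x-y)\cdot\nabla K_\e(x-y)\,w(x)w(y)\,dx\,dy\le4\sum_ic_i\theta_i .
\end{equation}

Our substitute for the HLS inequality comes from
\begin{equation}\label{young}
s\log a\le s\log s+a\qquad(s\ge0,\ a>0),
\end{equation}
which is $\log r\le r$ with $r=a/s$.

\begin{lemma}[Entropy bounds the potential]\label{pot}
Let $f\ge0$ be measurable and $0<p<2$. For every $y\in\R^2$,
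\[
p\int f(x)\log^+\frac1{|x-y|}\,dx\le\int f\log^+f+\frac{2\pi}{2-p}.
\]
\end{lemma}

\begin{proof}
Take $s=f(x)$ and $a=|x-y|^{-p}$ in \eqref{young}, and integrate over $|x-y|<1$.
\end{proof}

\section{Global existence}

We assume throughout that
\begin{equation}\label{data}
u_{i0}\ge0,\qquad (1+|x|^2+|\log u_{i0}|)\,u_{i0}\in L^1(\R^2),\qquad i=1,2 .
\end{equation}
We take $\theta_1,\theta_2>0$; a species of mass zero is simply omitted from all sums. The first two results concern fixed functions and do not involve the equation.

\begin{lemma}[Lower bound for the entropy]\label{lower}
If $f\ge0$ is measurable, then $\int f\log^-f\le\int|x|^2f+\pi$, where $\log^-f=\max(-\log f,0)$.
\end{lemma}

\begin{proof}
Take $s=f(x)$ and $a=e^{-|x|^2}$ in \eqref{young}, and integrate over $\{f<1\}$.
\end{proof}

\begin{theorem}[Upper bound for the entropy]\label{upper}
Assume \eqref{region}. There are $\delta,C>0$, depending only on $\theta_1,\theta_2,c_1,c_2$, such that
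\[
\delta\sum_i\int u_i\log^+u_i\le E_\e+C\Big(1+\int|x|^2w\Big)
\]
for all $\e\in(0,1]$ and all $u_1,u_2\ge0$ with masses $\theta_1,\theta_2$, finite second moments and finite entropies.
\end{theorem}

\begin{proof}
Condition \eqref{region} says that the three numbers
\[
A_i=c_i\theta_i-\frac{\theta_i^2}{4\pi p}\quad(i=1,2),\qquad
A_{12}=c_1\theta_1+c_2\theta_2-\frac{(\theta_1+\theta_2)^2}{4\pi p}
\]
are positive for $p=2$. Fix $p\in(0,2)$ for which they are still positive, and let $A$ be the least of them.

Put $h_i=\theta_i^{-1}\int u_i\log^+u_i\ge0$. Apply Lemma \ref{pot} to $u_i$ and integrate against $u_j(y)\,dy$. Since $i$ and $j$ can be exchanged,
\[
\iint u_i(x)u_j(y)\log^+\frac1{|x-y|}\,dx\,dy\le\frac{\theta_i\theta_j}p\min(h_i,h_j)+C .
\]
By \eqref{K} and Lemma \ref{lower}, it follows that
\[
E_\e+C\Big(1+\int|x|^2w\Big)\ge\sum_ic_i\theta_ih_i-\frac1{4\pi p}\sum_{i,j}\theta_i\theta_j\min(h_i,h_j).
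\]
If $h_1\ge h_2$, the double sum is $\theta_1^2(h_1-h_2)+(\theta_1+\theta_2)^2h_2$, so the right side equals
\[
A_1(h_1-h_2)+A_{12}h_2\ge A\max(h_1,h_2).
\]
If $h_2\ge h_1$, it equals $A_2(h_2-h_1)+A_{12}h_1$ and has the same lower bound. Take $\delta=A/(\theta_1+\theta_2)$.
\end{proof}

By a \emph{global weak solution} of \eqref{s} we mean a pair of weakly continuous maps $u_i:[0,\infty)\to L^1(\R^2)$ with $u_i(0)=u_{i0}$, such that $v=K_0*w$ and $u_i\nabla v$ are locally integrable and the equations hold in the sense of distributions.

\begin{theorem}[Global existence of weak solutions]\label{global}
Assume \eqref{region} and \eqref{data}. Then \eqref{s} has a nonnegative global weak solution which conserves both masses. For every $T>0$ it satisfies
\[
(1+|x|^2+|\log u_i|)\,u_i\in L^\infty(0,T;L^1(\R^2)),\qquad u_i\in L^2(Q_T),\qquad\nabla u_i\in L^1(Q_T),
\]
and
\begin{equation}\label{diss}
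\frac1{\chi_1}\iint_{Q_T}u_1|\mu\nabla\log u_1-\chi_1\nabla v|^2\,dx\,dt
+\frac1{\chi_2}\iint_{Q_T}u_2|\nabla\log u_2-\chi_2\nabla v|^2\,dx\,dt<\infty .
\end{equation}
\end{theorem}

As usual, the integrals in \eqref{diss} are taken over $\{u_i>0\}$, where $\nabla\log u_i=\nabla u_i/u_i$. The mass condition enters the proof only through Theorem \ref{upper}. There $A_1$ and $A_2$ prevent one species from concentrating ahead of the other, and $A_{12}$ prevents them from concentrating together.

\begin{proof}
We use four steps. In the first two, $\e\in(0,1]$ is fixed and omitted from the notation for the solution.

\medskip\noindent
Step 1. \emph{The regularized system.} We solve \eqref{se} with initial data $e^{\e\Delta}u_{i0}$. Let $X_k$ be the space of functions whose derivatives of order at most $k$ lie in $L^1((1+|x|^2)dx)$. The data belong to $X_4$. Functions in $X_2$ are continuous and vanish at infinity, because $W^{2,1}(\R^2)\subset C_0(\R^2)$. For $0<t\le T$,
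\[
\|e^{t\Delta}f\|_{X_4}+t^{1/2}\|\nabla e^{t\Delta}f\|_{X_4}\le C_T\|f\|_{X_4},\qquad
\|f\,(\nabla K_\e*g)\|_{X_4}\le C_\e\|f\|_{X_4}\|g\|_1 .
\]
The contraction principle, applied to Duhamel's formula, therefore gives a maximal solution $u_i\in C([0,T_*);X_4)$. By the equation, $u_i\in C^1([0,T_*);X_2)$, so the solution is classical and $\int u_i=\theta_i$.

Since $|x-y|^2\le2|x|^2+2|y|^2$, the data are at least $\eta e^{-|x|^2/2\e}$ for some $\eta>0$. Let $T<T_*$. The drift $b=\chi_i\nabla v$ and its divergence are bounded on $Q_T$. Hence for large $\lambda$ the function $z=\eta e^{-\lambda t-|x|^2/2\e}$ satisfies
\[
\partial_tz-\mu_i\Delta z+\nabla\cdot(zb)
=\Big(-\lambda+\frac{2\mu_i}\e-\frac{\mu_i|x|^2}{\e^2}-\frac{x\cdot b}\e+\nabla\cdot b\Big)z\le0 ,
\]
and the maximum principle gives $u_i\ge z>0$ on $Q_T$. In particular $\|w\|_1=\theta_1+\theta_2$. If $T_*$ were finite, Duhamel's formula would then give
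\[
\|u_i(t)\|_{X_4}\le C+C\int_0^t(t-s)^{-1/2}\|u_i(s)\|_{X_4}\,ds\qquad(t<T_*).
\]
By Gronwall's lemma for this kernel the norms would stay bounded, contradicting maximality. So $T_*=\infty$.

Since $z\le u_i\le C$, we have $|\log u_i|+|v|\le C(1+|x|^2)$ on $Q_T$, with $C$ depending on $\e$ and $T$. Also $J_i$ and $\partial_tu_i$ are continuous in time with values in $X_0$. This justifies \eqref{moment} and the differentiation in \eqref{energy}. For the integration by parts in \eqref{energy}, insert a radially nonincreasing cutoff $\zeta(x/R)$. The error term is $O(\|\xi_iJ_i\|_1/R)$, and monotone convergence applies to $J_i\cdot\nabla\xi_i=|J_i|^2/u_i\ge0$.

\medskip\noindent
Step 2. \emph{Uniform estimates.} From now on, constants do not depend on $\e$. The initial second moments are $\int|x|^2u_{i0}+4\e\theta_i$, so \eqref{moment} gives $\int|x|^2w\le C_T$ on $[0,T]$. By Jensen's inequality the initial entropies are at most $\int u_{i0}\log^+u_{i0}$. Together with the lower bound for $K_\e$ in \eqref{K}, this gives $E_\e(0)\le C$. Since $E_\e(t)+\int_0^tD=E_\e(0)$, Theorem \ref{upper} yields
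\begin{equation}\label{bound}
\sup_{0\le t\le T}\sum_i\int(1+|x|^2+\log^+u_i)\,u_i+\int_0^TD\,dt\le C_T .
\end{equation}

One more estimate is needed. Let $I_i=\int|\nabla u_i|^2/u_i$. Expanding $|J_i|^2/u_i$ and dropping the term $\chi_i^2u_i|\nabla v|^2$, we find
\[
\mu_i^2I_i\le\chi_iD+2\mu_i\chi_i\int u_i\,(-\Delta K_\e)*w\le\chi_iD+2\mu_i\chi_i\|w\|_2^2 .
\]
For $M>1$, apply Sobolev's inequality $\|g\|_2\le\|\nabla g\|_1$, valid on $W^{1,1}(\R^2)$, to $g=(u_i-M)^+$. By Cauchy--Schwarz and \eqref{bound},
\[
\|(u_i-M)^+\|_2^2\le\Big(\int_{\{u_i>M\}}|\nabla u_i|\Big)^2\le I_i\int_{\{u_i>M\}}u_i\le\frac{C_T}{\log M}\,I_i .
\]
As $u_i^2\le2((u_i-M)^+)^2+2Mu_i$, the last two displays give
\[
\|w\|_2^2\le\frac{C_T}{\log M}\big(D+\|w\|_2^2\big)+CM .
\]
Choose $M$ with $\log M\ge2C_T$, absorb the finite quantity $\|w\|_2^2$, and integrate in time:
\begin{equation}\label{L2}
\|w\|_{L^2(Q_T)}\le C_T .
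\end{equation}

\medskip\noindent
Step 3. \emph{Convergence of a subsequence.} We now write $u_i^\e,w^\e,v^\e,J_i^\e$ for the regularized solution. The set
\[
B_T=\Big\{f\ge0:\ \int(1+|x|^2+\log^+f)\,f\le C_T\Big\}
\]
is convex, closed in $L^1$ by Fatou's lemma, tight and uniformly integrable. By the Dunford--Pettis theorem it is weakly compact in $L^1$, and so its weak topology is metrized by countably many test functions $\varphi\in C_c^\infty(\R^2)$. Since $\|J_i^\e\|_1^2\le\theta_i\chi_iD$, estimate \eqref{bound} gives
\[
\Big|\int\varphi\,\big(u_i^\e(t)-u_i^\e(s)\big)\Big|\le C_T\|\nabla\varphi\|_\infty|t-s|^{1/2}\qquad(0\le s,t\le T).
\]
The Arzel\`a--Ascoli theorem and a diagonal argument in $T$ give a sequence $\e\to0$ along which
\[
u_i^\e(t)\rightharpoonup u_i(t)\quad\text{weakly in }L^1(\R^2)\text{ for every }t\ge0,
\]
with $u_i$ weakly continuous. The limit has mass $\theta_i$ and initial value $u_{i0}$, and $u_i(t)\in B_T$ for $t\le T$. With Lemma \ref{lower}, this proves the stated $L^\infty(0,T;L^1)$ bound. By \eqref{L2}, we also have $u_i^\e\rightharpoonup u_i$ weakly in $L^2(Q_T)$.

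Let $w=u_1+u_2$ and $v=K_0*w$. By Lemma \ref{pot} and the moment bound, $v$ is locally bounded. By \eqref{K}, its gradient $\nabla K_1*w+(\nabla K_0-\nabla K_1)*w$ lies in $L^\infty(Q_T)+L^2(Q_T)$, so $u_i\nabla v\in L^1(Q_T)$. For $\sigma\in(0,1]$ write
\[
\nabla v^\e-\nabla v=(\nabla K_\e-\nabla K_\sigma)*w^\e+\nabla K_\sigma*(w^\e-w)+(\nabla K_\sigma-\nabla K_0)*w .
\]
By \eqref{K}, \eqref{L2} and Young's convolution inequality, the first and third terms have norm at most $C_T(\e+\sigma)$ in $L^2(Q_T)$. Since $\nabla K_\sigma$ is bounded, the second term tends to zero pointwise and boundedly. Letting $\e\to0$ and then $\sigma\to0$, we conclude that $\nabla v^\e\to\nabla v$ strongly in $L^2$ on bounded subsets of $Q_T$.

\medskip\noindent
Step 4. \emph{Passage to the limit.} In the product $u_i^\e\nabla v^\e$, one factor converges weakly in $L^2$ and the other strongly in $L^2_{\rm loc}$. Hence $J_i^\e\to J_i:=\mu_i\nabla u_i-\chi_iu_i\nabla v$ in the sense of distributions, and $\partial_tu_i=\nabla\cdot J_i$. Thus $(u_1,u_2)$ is a global weak solution.

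Finally, let $\psi\in C_c^\infty(Q_T;\R^2)$. By Cauchy--Schwarz and \eqref{bound},
\[
|\langle J_i,\psi\rangle|^2=\lim_{\e\to0}\Big|\iint_{Q_T}J_i^\e\cdot\psi\Big|^2
\le C_T\lim_{\e\to0}\iint_{Q_T}u_i^\e|\psi|^2=C_T\iint_{Q_T}u_i|\psi|^2 .
\]
By the Riesz representation theorem, $J_i=u_iG_i$ for a vector field $G_i$ with $\iint_{Q_T}u_i|G_i|^2\le C_T$. Therefore $\mu_i\nabla u_i=u_iG_i+\chi_iu_i\nabla v\in L^1(Q_T)$, and $G_i=\mu_i\nabla\log u_i-\chi_i\nabla v$ on $\{u_i>0\}$. This proves \eqref{diss}.
\end{proof}

\section{Conclusions and open questions}

The whole region \eqref{region} is explained by two facts: $|x|^{-p}$ is locally integrable in the plane for $p<2$, and each interaction term may be charged to the smaller of the two entropies per unit mass.

The ordering argument is not tied to two species. For $n$ species with symmetric couplings $a_{ij}\ge0$, put $S(r)=\{i:h_i>r\}$. Then
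\[
\sum_ic_i\theta_ih_i-\frac1{4\pi p}\sum_{i,j}a_{ij}\theta_i\theta_j\min(h_i,h_j)
=\int_0^\infty\Big(\sum_{i\in S(r)}c_i\theta_i-\frac1{4\pi p}\sum_{i,j\in S(r)}a_{ij}\theta_i\theta_j\Big)\,dr .
\]
So the analogue of Theorem \ref{upper} holds whenever $\sum_{i,j\in S}a_{ij}\theta_i\theta_j<8\pi\sum_{i\in S}c_i\theta_i$ for every nonempty set $S$ of species. This is the subcriticality condition of \cite{SW,KW}.

As in \cite[Theorem 6]{EVC}, the inequalities in \eqref{region} are strict. Our argument needs this, since the constant in Lemma \ref{pot} diverges as $p\to2$. Critical masses are studied by Karmakar and Wolansky in \cite{KW2}. It would be interesting to know whether the threshold curve itself admits an equally elementary treatment.

\end{document}
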